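\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\prf{\noindent{\bf Proof. }}
\def\qed{\hfill$\square$\medskip}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\P{{\mathsf P}}
\def\Q{{\mathsf Q}}
\def\E{{\mathsf E}}
\def\ee{{\mathbf e}}
\def\eps{\varepsilon}
\def\p{\varphi}

\begin{document}

\title{The classification of sticky flows on the circle.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
In this note we determine all the rotation invariant stochastic flows
of kernels on the circle, in the sense of \cite{ljr}, in which two
particles move as independent L\'evy processes until they meet.
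Le Jan and Raimond \cite{sticky} obtained from Dirichlet forms a
one-parameter family of such flows for each symmetric L\'evy process
that hits points. For Brownian particles on the line, Howitt and
Warren \cite{hw} constructed by a martingale problem a larger family,
indexed by a finite measure on $[0,1]$, and Schertzer, Sun and Swart
\cite{sss} realized these flows in the Brownian web.

Here the exponent $\psi$ of the L\'evy process is arbitrary, symmetric
or not. The main result is theorem \ref{main}. If
$\sum_k(1+\mathrm{Re}\,\psi(k))^{-1}$ diverges, the only flow is the
deterministic one. If it converges, the other flows are in bijection
with pairs $(\nu,J)$, where the finite measure $\nu$ on $[0,1]$
governs the continuous splitting of a group of particles and $J$
governs its jumps. All of them have strong Feller $n$-point motions.
The flows of \cite{sticky} are those for which $\psi$ is real, $\nu$
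is uniform and groups jump as a whole. Their stationary law, a
Dirichlet process, characterizes this choice of $(\nu,J)$, and it
remains stationary when $\psi$ is not real (proposition \ref{dir}). To
our knowledge, the construction is new for processes with jumps,
except for the flows of \cite{sticky} and the coalescing flows, and
the completeness of the list is new even for Brownian motion.

Instead of Dirichlet forms, we use a perturbation of the generator of
the coalescing flow. Section 1 contains a priori estimates, section 2
the analysis of this generator near the diagonals, section 3 the
construction and section 4 the classification. Section 5 deals with
the stationary law.

\section{Sticky families of semigroups.}
Let $M=\RR/2\pi\ZZ$ and let $\lambda$ be the uniform probability
measure on $M$. For $x\in M^n$, $|x|$ is the largest distance from a
coordinate of $x$ to $0$. For $B\subset[n]=\{1,\dots,n\}$, the point
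$x+r1_B$ is obtained by adding $r$ to the coordinates indexed by $B$.
The norm $\|\cdot\|$ is the supremum norm, and $\ee_\beta$ is an
exponential time of rate $\beta$, independent of everything else.
Constants denoted by $c$ or $c_\eta$ may change from line to line, but
do not depend on $\beta$ or on $t$.

Fix a L\'evy process on $M$ with semigroup $\P_t$ and exponent
$\psi$. Thus $\E[e^{ik(X_t-X_0)}]=e^{-t\psi(k)}$ for $k\in\ZZ$, with
$$\psi(k)=-ibk+\frac{\sigma^2k^2}{2}
+\int_{M\setminus\{0\}}(1-e^{ikz}+ik\sin z)\,\Pi(dz).$$
A family of Markovian Feller semigroups $\P^{(n)}_t$ on $M^n$,
$n\geq1$, is {\em compatible} if they commute with the permutations of
the coordinates and $\P^{(n+1)}_t(f\otimes1)=(\P^{(n)}_tf)\otimes1$.
The c\`adl\`ag process $X=(X^1,\dots,X^n)$ with semigroup
$\P^{(n)}_t$ is the $n$-point motion. Any $k$ of its coordinates form
a $k$-point motion in the filtration of $X$.

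\begin{definition}\label{def}
A sticky family of exponent $\psi$ is a compatible family of Feller
semigroups such that
\begin{description}
\item[(i)] $\P^{(1)}_t=\P_t$;
\item[(ii)] each $\P^{(n)}_t$ commutes with the rotations
$x\mapsto x+r1_{[n]}$;
\item[(iii)] from every starting point, the two-point motion stopped
when its coordinates first coincide has the law of two independent
L\'evy processes of exponent $\psi$ stopped in the same way.
\end{description}
\end{definition}
The {\em independent family} $(\P_t^{\otimes n})$ is a trivial example.

For $0<\eta<\pi$, let $\zeta_\eta=\inf\{t,\ |X_t-X_0|\geq\eta\}$.
Dynkin's formula for the functions $1-\cos(\cdot-X^j_0)$ shows that,
for every stopping time $S$ (which may involve $\ee_\beta$),
\begin{equation}\label{exit}
\P[\zeta_\eta\leq S]\leq c_\eta\,\E[S].
\end{equation}
One can take $c_\eta=n|\psi(1)|/(1-\cos\eta)$.

For $k\in\ZZ^n$, set $\Lambda^j_t=\exp(ik_jX^j_t+t\psi(k_j))$. We
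shall use the following criterion: {\em if $\prod_j\Lambda^j_{t\wedge S}$
is a martingale for all $k$, then $X$ coincides on $[0,S]$ with $n$
independent L\'evy processes of exponent $\psi$.} To see this,
continue $X$ after $S$ with the increments of $n$ new independent
L\'evy processes. The products remain martingales, and this identifies
the conditional law of the increments of the continued process.

\begin{lemma}\label{indep}
In a sticky family, $n$ particles are independent until two of them
meet. If the coordinates of $x$ are distinct and $f$ is continuous,
then
$$\P^{(n)}_tf(x)=\P_t^{\otimes n}f(x)+o(t)\qquad(t\to0).$$
If $\P^{(2)}_t=\P_t^{\otimes2}$, the family is the independent one.
\end{lemma}
\prf Let $S$ be the first meeting time. Each $\Lambda^j$ is a
martingale. For $i\neq j$, the covariation $[\Lambda^i,\Lambda^j]$
vanishes on $[0,S]$ by (iii). By It\^o's formula,
$\prod_j\Lambda^j_{t\wedge S}$ is a local martingale. It is bounded on
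bounded intervals, so the criterion applies. If
$\P^{(2)}_t=\P_t^{\otimes 2}$, the same argument works with
$S=\infty$.

If the coordinates of $x$ are distinct, then $\P[S\leq t]=O(t)$ by
(\ref{exit}). By the strong Markov property,
$|\P^{(n)}_tf(x)-\P_t^{\otimes n}f(x)|$ is at most
$\P[S\leq t]\sup_{s\leq t}\|\P^{(n)}_sf-\P_s^{\otimes n}f\|$, which is
$o(t)$. \qed

Let $Y$ be the difference of two independent L\'evy processes of
exponent $\psi$. Its exponent is $\Psi=2\,\mathrm{Re}\,\psi$. Set
$T=\inf\{t\geq0,\ Y_t=0\}$, and write $\P^r$ and $\E^r$ when $Y_0=r$.
Consider the condition
\begin{equation}\label{H}
\sum_{k\in\ZZ}\frac1{1+\mathrm{Re}\,\psi(k)}<\infty.
\end{equation}

\begin{lemma}\label{polar}
If (\ref{H}) fails, the only sticky family is the independent one.
\end{lemma}
\prf Let $V_j\geq0$ be the $1$-resolvent of $Y$ applied to the $j$-th
Fej\'er kernel. Then $\int V_j\,d\lambda=1$,
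$V_j(r)\geq\E^r[e^{-T}]V_j(0)$, and
$$V_j(0)=\sum_k\frac{(1-|k|/j)^+}{1+\Psi(k)}\to\infty.$$
Hence $\P^r[T<\infty]=0$ for a.e.\ $r$. By (iii), for continuous $f$,
the continuous functions $\P^{(2)}_tf$ and $\P_t^{\otimes2}f$ agree
a.e., hence everywhere. Now apply lemma \ref{indep}. \qed

Until the end of section 3 we assume (\ref{H}). The $\beta$-resolvent
of $Y$ then has the continuous density
$U_\beta(r)=\sum_ke^{ikr}/(\beta+\Psi(k))$ with respect to $\lambda$.
Set
$$h(r)=\frac1\pi\sum_{k\in\ZZ}\frac{1-\cos kr}{1+\Psi(k)},
\qquad \gamma_\beta=\frac{\pi}{\beta U_\beta(0)}.$$
The function $h$ is continuous and even, and vanishes only at $0$. By
monotone convergence, $\gamma_\beta\to0$ as $\beta\to\infty$.

\begin{lemma}\label{hit}
{\bf (a)} We have $\E^r[e^{-\beta T}]=U_\beta(r)/U_\beta(0)$. For
$\beta\geq1$ and $t>0$,
\begin{equation}\label{T}
\E^r[T\wedge\ee_\beta]\leq\gamma_\beta h(r),\qquad
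\P^r[T>t]\leq\frac{\gamma_1h(r)}{1-e^{-t}},
\end{equation}
and the first inequality is an equality for $\beta=1$.

{\bf (b)} As $r\to0$, $|r|/h(r)\to\sigma^2$ and
$(U_\beta(0)-U_\beta(r))/h(r)\to\pi$.
\end{lemma}
\prf {\bf (a)} Let $f_j$ be a probability density carried by
$[-1/j,1/j]$, and $T_j$ the entrance time in this interval. Then
$U_\beta*f_j(r)=\E^r[e^{-\beta T_j}U_\beta*f_j(Y_{T_j})]$. Moreover
$U_\beta*f_j\to U_\beta$ uniformly, and $T_j\uparrow T$ by quasi-left
continuity. This gives the first formula. The rest follows from
$U_\beta(0)-U_\beta(r)\leq U_1(0)-U_1(r)=\pi h(r)$ and Markov's
inequality.

{\bf (b)} We have $\Psi(k)/k^2\to\sigma^2$ and
$\sum_{k\neq0}(1-\cos kr)/k^2\sim\pi|r|$, while finitely many terms of
any of these series contribute $O(r^2)$. This gives the first limit.
The second follows in the same way from
$(1+\Psi(k))/(\beta+\Psi(k))\to1$. \qed

Let $G^0_\beta$ be the resolvent of $Y$ killed at $T$. Since
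$\gamma_1h=G^0_11$, the process $e^{-t}h(Y_{t\wedge T})$ is a
supermartingale. The next lemma uses the coupling of \cite{sticky}.

\begin{lemma}\label{coupling}
Let $(\P^{(n)}_t)$ be a sticky family and $R_\beta$ the resolvent of
$\P^{(n)}_t$. For $f$ bounded and measurable, $t>0$ and $\beta\geq1$,
\begin{align}
|\P^{(n)}_tf(x)-\P^{(n)}_tf(y)|
&\leq\frac{2\gamma_1\|f\|}{1-e^{-t}}\sum_{i=1}^nh(x_i-y_i),\label{sf}\\
|R_\beta f(x)-R_\beta f(y)|
&\leq2\gamma_\beta\|f\|\sum_{i=1}^nh(x_i-y_i).\label{mod}
\end{align}
\end{lemma}
\prf We may suppose that $x$ and $y$ differ only in the last
coordinate. Start the $(n+1)$-point motion at $(x,y_n)$. It contains
two $n$-point motions, started at $x$ and at $y$, which coincide when
the last two particles meet. The strong Markov property at that time
gives $|\P^{(n)}_tf(x)-\P^{(n)}_tf(y)|\leq2\|f\|\P^{x_n-y_n}[T>t]$.
Both bounds now follow from (\ref{T}). \qed

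\section{The coalescing family near the diagonals.}
The {\em clusters} of $x\in M^n$ are the classes of the relation
$x_i=x_j$ on $[n]$. A {\em stratum} is the set of all points with given
clusters. Let $\cB_n$ be the Banach space of bounded functions on
$M^n$ whose restriction to each stratum is continuous.

Take independent L\'evy processes $Z^1,\dots,Z^n$ of exponent $\psi$.
Let particles merge when they meet, each cluster following the path
$Z^i$ of its smallest element $i$. This defines the coalescing motion
$X$, with semigroup $\Q_t=\Q^{(n)}_t$ and resolvent $G_\beta$. By
theorem 4.1 of \cite{ljr}, these semigroups are compatible, and they
are Feller as soon as $\P^r[T>t]\to0$ when $r\to0$, for each $t>0$.
This holds by (\ref{T}), so they form a sticky family.

Since $X$ stays in its initial stratum for a positive time,
$\Q_tg\to g$ pointwise as $t\to0$ for $g\in\cB_n$. By (\ref{mod}),
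$G_\beta g$ is continuous. Hence the space $\cD_n=G_\beta\cB_n$ does
not depend on $\beta$, the pointwise limit
$$Lu=\lim_{t\to0}(\Q_tu-u)/t$$
exists for $u\in\cD_n$, and $\beta-L:\cD_n\to\cB_n$ is the inverse of
$G_\beta$. We record two facts.

First, if $p:M^n\to M^m$ permutes, deletes or repeats coordinates, then
$p(X)$ is a coalescing motion. So for $u\in\cD_m$,
\begin{equation}\label{p}
u\circ p\in\cD_n\quad\mbox{and}\quad L(u\circ p)=(Lu)\circ p.
\end{equation}
Second, by Dynkin's formula between the coalescence times, every
smooth function $\p$ belongs to $\cD_n$. The value $L\p(x)$ is the sum,
over the clusters $C$ of $x$, of the generator of $\P_t$ applied to
$r\mapsto\p(x+r1_C)$ at $r=0$.

We now show that the functions of $\cD_n$ have derivatives on the
scale $h$ in the directions that split a cluster. The dichotomy
between $\sigma>0$ and $\sigma=0$ is familiar from the excursion
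theory of symmetric L\'evy processes, see \cite{yano}.

\begin{lemma}\label{pair}
Let $u\in\cD_n$, let $C$ be a cluster of $x$ and
$\emptyset\neq B\subsetneq C$. There are numbers $D^+_Bu(x)$ and
$D^-_Bu(x)$ such that
$$\frac{u(y+r1_B)-u(y)}{h(r)}\to D^\pm_Bu(x)$$
as $r\to0\pm$ and $y\to x$, with $y$ constant on $C$. They are equal if
$\sigma=0$.
\end{lemma}
\prf By (\ref{p}) we may suppose that $C=\{1,2\}$ and $B=\{1\}$. Use
the coordinates $r=y_1-y_2$ and $w=(y_2,\dots,y_n)$, in which
$x=(0,w_0)$, and set $v(r,w)=u(r,w)-u(0,w)$. Then $v\in\cD_n$, and $v$
and $Lv$ vanish on the absorbing set $\{r=0\}$. The process $X^1-X^2$
is a copy of $Y$ stopped at $T$. Since
$v-\beta G_\beta v=-G_\beta Lv$, (\ref{T}) gives
\begin{equation}\label{a1}
|v-\beta G_\beta v|(r,w)\leq c\gamma_\beta h(r).
\end{equation}

{\em Step 1.} We show that $v(r,w)-v(r,w_0)=o(h(r))$ as $(r,w)\to x$.
Let $\tilde G_\beta$ be the resolvent of the process in which the
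particles $1,2$ and the particles $3,\dots,n$ form two independent
coalescing systems. Build it from the same paths $Z^i$ as $X$. For a
fixed small $\eta$ and starting points close to $x$, the two processes
agree before $\zeta_\eta$. So by (\ref{exit}), near $x$,
\begin{equation}\label{a2}
|\beta G_\beta v-\beta\tilde G_\beta v|(r,w)
\leq2\|v\|\,\P[\zeta_\eta\leq T\wedge\ee_\beta]\leq c\gamma_\beta h(r).
\end{equation}
Let $v_t$ be obtained by applying $\Q^{(n-2)}_t$ to $v$ in the
variables $y_3,\dots,y_n$. In the original coordinates,
$$\tilde G_\beta v(y)=\int_0^\infty e^{-\beta t}\,
\E[v_t(Z^1_t,Z^2_t,y_3,\dots,y_n)1_{T>t}]\,dt.$$
The functions $v_t$, $t\geq0$, have a common modulus of continuity
$\omega$, by the Feller property for $t\leq1$ and by (\ref{sf}) for
$t\geq1$. Replacing $w$ by $w_0$ rotates the path $(Z^1,Z^2)$ and does
not change $T$. Hence
$$|\tilde G_\beta v(r,w)-\tilde G_\beta v(r,w_0)|
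\leq\omega(|w-w_0|)\gamma_\beta h(r).$$
Combine this with (\ref{a1}) and (\ref{a2}), let $(r,w)\to x$, and
then let $\beta\to\infty$.

{\em Step 2.} Set $V(r)=v(r,w_0)$ and fix $\eps>0$. By step 1 there is
$\eta$ such that $|v(r,w)-V(r)|\leq\eps h(r)$ within distance $2\eta$
of $x$. For $\beta\geq2$, the supermartingale property gives
$\E^r[h(Y_{\ee_\beta\wedge T})]\leq2h(r)$. Thus, within distance
$\eta$ of $x$,
\begin{align*}
|\beta G_\beta v(r,w)-\beta G^0_\beta V(r)|
&\leq2\eps h(r)+2\|v\|\,\P[\zeta_\eta\leq T\wedge\ee_\beta]\\
&\leq(2\eps+c_\eta\gamma_\beta)h(r).
\end{align*}
Choose $\beta$ large, and then a smooth $\p$ on $M$ with
$\gamma_\beta\|\beta V-\p\|\leq\eps$. Using (\ref{a1}), we get
$|v(r,w)-G^0_\beta\p(r)|\leq5\eps h(r)$ near $x$.

The function $F=U_\beta*\p$ is smooth, and the strong Markov property
gives $G^0_\beta\p(r)=F(r)-F(0)U_\beta(r)/U_\beta(0)$. By lemma
\ref{hit},
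$$\lim_{r\to0\pm}\frac{G^0_\beta\p(r)}{h(r)}
=\pm\sigma^2F'(0)+\frac{\pi F(0)}{U_\beta(0)}.$$
So the oscillation of $v(r,w)/h(r)$ at $x$ is at most $10\eps$ on each
of the sets $\{r>0\}$ and $\{r<0\}$, and on their union if $\sigma=0$.
As $\eps$ is arbitrary, the limits exist. \qed

Because the limit is joint in $(r,y)$, $D^\pm_Bu$ is continuous on the
stratum of $x$. Taking $y=x+r1_C$, we also see that
\begin{equation}\label{tang}
D^+_Bu(x)-D^-_{C\setminus B}u(x)
=\lim_{r\to0+}\frac{u(x+r1_C)-u(x)}{h(r)}.
\end{equation}
This number does not depend on $B$. We denote it by $D_Cu(x)$.

Choose an element $l$ of $C$, called its {\em leader}. Let $y^C$ be the
point obtained from $y$ by replacing $y_i$ by $y_l$ for all $i\in C$.
In what follows, $A$ runs over the nonempty proper subsets of $C$, and
$A'=C\setminus A$. Set
$$\partial_Au(x)=\begin{cases}D^+_Au(x)&\mbox{if }l\notin A,\\
D^-_{A'}u(x)&\mbox{if }l\in A,\end{cases}
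\qquad H_C(y)=\sum_{i,j\in C,\ i<j}h(y_i-y_j).$$
When $\sigma=0$, we have $\partial_Au=\partial_{A'}u$.

Let $h_+(r)=(h(r)+\sigma^{-2}\sin r)/2$ if $\sigma>0$, and $h_+=h/2$ if
$\sigma=0$. When $\sigma>0$, $h_+/h$ tends to $1$ at $0+$ and to $0$ at
$0-$. Since $\sin=(1+\Psi(1))G^0_1\sin$, we can write $h_+=G^0_1\chi$
with $\chi$ continuous. For $y\in M^C$, put
$g_{A,A'}(y)=\chi(y_A-y_{A'})$ if the clusters of $y$ are exactly $A$
and $A'$, at positions $y_A$ and $y_{A'}$, and $g_{A,A'}(y)=0$
otherwise. Define
$$w_{A,A'}=G_1g_{A,A'}.$$
This function is rotation invariant. It equals $h_+(y_A-y_{A'})$ if
the clusters of $y$ are $A$ and $A'$, and it vanishes at all other
points with at most two clusters. We also regard it as a function on
$M^n$.

The next lemma says that splitting into three parts is negligible. For
Brownian particles, statements of this kind are proved by other
methods in \cite{iw} and \cite{hw}.

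\begin{lemma}\label{three}
Let $S$ be the first time at which the coalescing particles indexed by
$C$ occupy at most two positions. Then
$\E_y[S\wedge\ee_1]=o(H_C(y))$ as $H_C(y)\to0$.
\end{lemma}
\prf Let $E_{ij}$ be the event that $Z^i$ and $Z^j$ have not met by
time $t$. Two applications of the Cauchy--Schwarz inequality give the
Loomis--Whitney inequality \cite{lw}
$$\P[E_{ij}\cap E_{jk}\cap E_{ik}]
\leq(\P[E_{ij}]\,\P[E_{jk}]\,\P[E_{ik}])^{1/2}.$$
By compatibility, the left side is the probability that the coalescing
particles $i,j,k$ are distinct at time $t$. Hence
$\P_y[S>t]\leq c\,m(t)^{3/2}$, where
$m(t)=\max_{i,j\in C}\P^{y_i-y_j}[T>t]$. By (\ref{T}), for
$\beta\geq1$,
$$\int_0^{1/\beta}m(t)\,dt\leq e\gamma_\beta H_C(y),\qquad
\int_{1/\beta}^\infty e^{-t}m(t)^{3/2}dt
\leq\left(\frac{\gamma_1H_C(y)}{1-e^{-1/\beta}}\right)^{3/2}.$$
Let $H_C(y)\to0$ and then $\beta\to\infty$. \qed

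\begin{proposition}\label{taylor}
{\bf (a)} Let $u\in\cD_n$ and let $C$ be a cluster of $x$. Then
\begin{equation}\label{Phi}
\Phi(y)=u(y)-u(y^C)-\sum_Aw_{A,A'}(y)\,\partial_Au(x)
\end{equation}
is $o(H_C(y))$ as $y\to x$. Moreover $|\Phi|\leq cH_C$ and
$|w_{A,A'}|\leq cH_C$ everywhere.

{\bf (b)} The negative part of $w_{A,A'}$ is $o(H_C)$ at $0$.

{\bf (c)} For $j\notin C$,
$w_{A,A'}-w_{A\cup\{j\},A'}-w_{A,A'\cup\{j\}}$ is $o(H_{C\cup\{j\}})$
at $0$.
\end{proposition}
\prf Let $\Sigma$ be the set of points whose coordinates in $C$ take
at most two values. Suppose that $v\in\cD_n$ satisfies
$v\leq\eps H_C$ at the points of $\Sigma$ within distance $2\eta$ of
$x$. For $|y-x|<\eta$, Dynkin's formula at time $S$ gives
\begin{align*}
v(y)&\leq\|v-Lv\|\,\E_y[S\wedge\ee_1]
+\|v\|\,\P_y[\zeta_\eta\leq S\wedge\ee_1]+\eps\,\E_y[e^{-S}H_C(X_S)]\\
&\leq o(H_C(y))+\eps H_C(y).
\end{align*}
We used (\ref{exit}), lemma \ref{three}, and the fact that
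$e^{-t}H_C(X_t)$ is a supermartingale. So a bound $v\leq o(H_C)$ at $x$
need only be checked on $\Sigma$.

Taking $v=-w_{A,A'}$ and $x=0$ gives (b). For (a), take $v=\pm\Phi$.
If $y$ is constant on $C$, then $\Phi(y)=0$. If $y$ is close to $x$
and splits $C$ into $A$ and $A'$, with $r=y_A-y_{A'}>0$, lemma
\ref{pair} gives
$$\Phi(y)=h(r)(\partial_Au(x)+o(1))-h_+(r)\partial_Au(x)
-h_+(-r)\partial_{A'}u(x).$$
This is $o(h(r))$, both when $\sigma>0$ and when $\sigma=0$. The global
bounds follow from (\ref{mod}), because $\Phi$ and $w_{A,A'}$ vanish
at $y^C$.

Finally, $g_{A,A'}-g_{A\cup\{j\},A'}-g_{A,A'\cup\{j\}}$ vanishes when
the particles of $C\cup\{j\}$ occupy at most two positions. So (c)
follows from lemma \ref{three}. \qed

\section{Splitting rules and compatible families.}
\begin{definition}\label{rule}
A splitting rule for $\psi$ is a pair $(\nu,J)$ such that
\begin{description}
\item[(i)] $\nu$ is a finite measure on $[0,1]$, which is invariant
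under $q\mapsto1-q$ if $\sigma=0$;
\item[(ii)] $J=(J_n)_{n\geq1}$, where $J_n$ is a permutation invariant
measure on $M^n\setminus\{0\}$, $J_1=\Pi$, and
$J_{n+1}(f\otimes1)=J_n(f)$ for all measurable $f\geq0$ with $f(0)=0$;
\item[(iii)] $\int h(z_1-z_2)\,J_2(dz)<\infty$.
\end{description}
\end{definition}
The measure $J_n$ will be the jump measure of a cluster of size $n$.
We call $J$ {\em diagonal} if $J_n$ is the image of $\Pi$ under
$r\mapsto(r,\dots,r)$. This choice is always allowed. More generally,
if $\Pi'\leq\Pi$ and $\int h\,d\Pi'<\infty$, the jumps of intensity
$\Pi'$ may be made by each particle separately and the others by the
whole cluster.

As in \cite{hw}, we set
$\theta(a,b)=\int q^{a-1}(1-q)^{b-1}\nu(dq)$ for $a,b\geq1$, so that
\begin{equation}\label{cons}
\theta(a,b)=\theta(a+1,b)+\theta(a,b+1).
\end{equation}
For $u\in\cD_n$ define
\begin{multline}\label{N}
Nu(x)=\sum_C\Big(\sum_A\theta(|A|,|A'|)\,\partial_Au(x)\\
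+\int_{M^C}\big(u(x+z)-u(x+z_l1_C)\big)J_{|C|}(dz)\Big).
\end{multline}
Here $C$ runs over the clusters of $x$, $l$ is the leader of $C$, and
$z\in M^C$ is extended by $0$ outside $C$. Clusters of size one
contribute nothing.

\begin{lemma}\label{propN}
{\bf (a)} $N$ maps $\cD_n$ into $\cB_n$, and
$\|NG_\beta g\|\leq c\gamma_\beta\|g\|$ for $\beta\geq1$.

{\bf (b)} $N$ does not depend on the choice of the leaders. It commutes
with permutations and rotations, and $N(u\otimes1)=(Nu)\otimes1$.

{\bf (c)} If $u\in\cD_n$ attains its maximum at $x$, then
$(L+N)u(x)\leq0$.
\end{lemma}
\prf {\bf (a)} The bound follows from (\ref{mod}) and from condition
(iii) of definition \ref{rule}. The integrals are continuous on each
stratum by dominated convergence.

{\bf (b)} By (\ref{tang}), $\partial_Au=D^+_Au-1_{l\in A}D_Cu$, and
$\sum_{A\ni l}\theta(|A|,|A'|)$ does not depend on $l$. Replacing $l$
by $l'$ changes the integrand by $u(x+z_l1_C)-u(x+z_{l'}1_C)$. This is
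integrable and antisymmetric in $(z_l,z_{l'})$, so its integral is
zero. The invariance under permutations and rotations follows.

Suppose that particle $n+1$ is added to a cluster $C$, whose leader is
kept. For $A=C$ and $A=\{n+1\}$ we have $\partial_A(u\otimes1)=0$. For
the other nonempty proper subsets $A$ of $C\cup\{n+1\}$, we have
$\partial_A(u\otimes1)=\partial_{A\cap C}u$. We conclude by
(\ref{cons}) and the consistency of $J$.

{\bf (c)} Each $\partial_Au(x)$ is nonpositive. Let $f=u(x)-u\geq0$. If
$\p$ is smooth, vanishes near $x$, and $0\leq\p\leq f$, then
$$-Lu(x)=\lim_{t\to0}\Q_tf(x)/t\geq L\p(x)
=\sum_C\int\p(x+r1_C)\,\Pi(dr).$$
Letting $\p\to f$, we get $\sum_C\int f(x+r1_C)\Pi(dr)\leq-Lu(x)$. The
integrand in (\ref{N}) is at most $f(x+z_l1_C)$, so
$Nu(x)\leq-Lu(x)$. \qed

\begin{proposition}\label{exist}
Let $(\nu,J)$ be a splitting rule. For each $n$ there is a unique
Markovian Feller semigroup on $M^n$ whose resolvent kernel satisfies,
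for all large $\beta$,
\begin{equation}\label{res}
R_\beta(\beta-L-N)u=u,\qquad u\in\cD_n.
\end{equation}
These semigroups form a sticky family, which is not the independent
one. Distinct rules give distinct families.
\end{proposition}
\prf For large $\beta$, the operator $NG_\beta$ has norm less than $1$
on $\cB_n$. Thus $\beta-L-N=(I-NG_\beta)(\beta-L)$ is a bijection from
$\cD_n$ onto $\cB_n$, with inverse
$$R'_\beta=G_\beta\sum_{j\geq0}(NG_\beta)^j.$$
This proves uniqueness.

Restrict $L+N$ to the functions $u\in\cD_n$ for which $(L+N)u$ is
continuous. This domain is $R'_\beta C(M^n)$. It is dense in $C(M^n)$,
because $\|\beta R'_\beta-\beta G_\beta\|\to0$. The restricted operator
annihilates the constants and satisfies the maximum principle, and the
range of $\beta-L-N$ on its domain is $C(M^n)$. By the Hille--Yosida
theorem (\cite{ek}, theorem 4.2.2), it generates a Markovian Feller
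semigroup, whose resolvent kernel $R_\beta$ agrees with $R'_\beta$ on
$C(M^n)$.

We extend this equality to $g\in\cB_n$. Each stratum is an increasing
union of compact sets. By Tietze's theorem, $g$ is therefore the
pointwise limit of a bounded sequence of continuous functions $g_j$.
Set $d_j=g_j-g$. Then $G_\beta d_j\to0$ pointwise, hence uniformly by
(\ref{mod}). For $\alpha>\beta$,
$$NG_\beta d_j=NG_\alpha d_j+(\alpha-\beta)NG_\alpha G_\beta d_j,$$
so $\limsup_j\|NG_\beta d_j\|\leq c\gamma_\alpha$. Letting
$\alpha\to\infty$ shows that $\|NG_\beta d_j\|\to0$. Since
$R'_\beta=G_\beta+R'_\beta NG_\beta$, we get $R'_\beta d_j\to0$. Hence
$R_\beta g=R'_\beta g$, which is (\ref{res}). It follows that, for the
new process $X$ and all $u\in\cD_n$,
\begin{equation}\label{mart}
u(X_t)-\int_0^t(L+N)u(X_s)\,ds\quad\mbox{is a martingale.}
\end{equation}

By (\ref{p}) and lemma \ref{propN} (b), the resolvents commute with
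permutations, with rotations and with $f\mapsto f\otimes1$. So do the
semigroups. For $n=1$ we have $N=0$. For $n=2$ and
$\p(x)=e^{i(k_1x_1+k_2x_2)}$, we have
$(L+N)\p=-(\psi(k_1)+\psi(k_2))\p$ off the diagonal. So (\ref{mart})
and the criterion of section 1 give property (iii) of definition
\ref{def}. The family is therefore sticky.

The function $u(x)=h(x_1-x_2)$ is in $\cD_2$, so
$\P^{(2)}_tu(0)=O(t)$ by (\ref{mart}). On the other hand, by Fatou's
lemma,
$$\frac{\P_t^{\otimes2}u(0)}t
=\frac1\pi\sum_k\frac{1-e^{-t\Psi(k)}}{t(1+\Psi(k))}\to\infty.$$
So the family is not the independent one.

Finally, the family determines $R'_\beta$ on $\cB_n$, hence $N$ on
$\cD_n$. For $\p$ smooth and vanishing near $0$, we have
$(L+N)\p(0)=J_n(\p)$, which determines $J$. For $C=[n]$, the values of
$w_{A,A'}$ at the points with two clusters give
\begin{equation}\label{Nw}
Nw_{A,A'}(0)=\theta(|A|,|A'|)+J_n(w_{A,A'}),
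\end{equation}
where we use the symmetry of $\nu$ if $\sigma=0$. This determines the
moments of $\nu$. \qed

\section{The classification of sticky flows.}
\begin{theorem}\label{main}
Let $\psi$ be the exponent of any L\'evy process on the circle.
\begin{description}
\item[(i)] If (\ref{H}) fails, the only sticky family of exponent
$\psi$ is the independent one.
\item[(ii)] If (\ref{H}) holds, (\ref{res}) defines a bijection between
the splitting rules for $\psi$ and the sticky families of exponent
$\psi$ other than the independent one. All these semigroups are strong
Feller and satisfy (\ref{sf}), whose constant depends neither on $n$
nor on the rule.
\end{description}
\end{theorem}
\prf In view of lemmas \ref{polar} and \ref{coupling} and of
proposition \ref{exist}, only the surjectivity in (ii) remains. Let
$(\P^{(n)}_t)$ be a sticky family which is not the independent one,
with resolvents $R_\beta$. Set $\mu^n_t=t^{-1}\P^{(n)}_t(0,\cdot)$ and
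$H=H_{[n]}$.

\medskip
{\em Step 1: an a priori bound.} For $n=2$, let $F=R_11_\Delta$, where
$\Delta$ is the diagonal, and let $\rho=F(0)$. The strong Markov
property, rotation invariance and lemma \ref{hit} give
$$F(x)=\rho\,(1-\gamma_1h(x_1-x_2)).$$

Suppose that $\rho=0$. Then, from any starting point, the two-point
motion spends no time on $\Delta$. Since $|\Lambda^j_t|^2$ is a smooth
deterministic function of $t$, the Kunita--Watanabe inequality shows
that the predictable bracket $\langle\Lambda^1,\Lambda^2\rangle$ is
absolutely continuous. By property (iii) of definition \ref{def}, it
is constant from any rational time until the next visit to $\Delta$.
The interiors of these intervals contain every time $t>0$ at which $X$
is continuous and $X_t\notin\Delta$, hence almost every $t$. So the
bracket vanishes and $\Lambda^1\Lambda^2$ is a martingale. Thus
$\P^{(2)}_t=\P_t^{\otimes2}$, and by lemma \ref{indep} the family is
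the independent one, contrary to our assumption.

Hence $\rho>0$. Since $F(0)-\P^{(2)}_tF(0)\leq
F(0)-e^{-t}\P^{(2)}_tF(0)\leq t$, we have
$\mu^2_t(H)\leq1/(\rho\gamma_1)$. By compatibility and (\ref{exit}),
for each $n$ and all $t>0$,
\begin{equation}\label{tight}
\mu^n_t(H)\leq c,\qquad\mu^n_t(|z|\geq\eta)\leq c_\eta.
\end{equation}

\medskip
{\em Step 2: the splitting rule.} By (\ref{tight}) and a diagonal
extraction, there is a sequence of times tending to $0$ along which,
for all $n$, $\mu^n_t$ converges vaguely on $M^n\setminus\{0\}$ to a
measure $J_n$, and all the numbers $\mu^n_t(w_{A,A'})$ with
$A\cup A'=[n]$ converge. From now on, $t\to0$ along this sequence.

The measures $J_n$ are permutation invariant and consistent, and
$J_1=\Pi$. By (\ref{tight}), $J_n(H)<\infty$. Cutting off a
neighbourhood of $0$, we also deduce from (\ref{tight}) that
\begin{equation}\label{conv}
\mu^n_t(f)\to J_n(f)\quad\mbox{if $f$ is continuous and $f=o(H)$ at }0.
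\end{equation}
Define
\begin{equation}\label{theta}
\theta(|A|,|A'|)=\lim\mu^n_t(w_{A,A'})-J_n(w_{A,A'}).
\end{equation}
By permutation invariance, the right side depends only on $|A|$ and
$|A'|$. It is nonnegative. Indeed (\ref{conv}) applies to the negative
part of $w_{A,A'}$ by proposition \ref{taylor} (b), and its positive
part $f$ satisfies $\liminf\mu^n_t(f)\geq J_n(f)$. Proposition
\ref{taylor} (c) and (\ref{conv}) give (\ref{cons}). By Hausdorff's
moment theorem, $\theta$ comes from a finite measure $\nu$ on $[0,1]$.
If $\sigma=0$, then $w_{A,A'}=w_{A',A}$ and $\nu$ is symmetric. So
$(\nu,J)$ is a splitting rule. Let $N$ be its operator.

\medskip
{\em Step 3: the pointwise generator.} We show that, for $u\in\cD_n$
and $x\in M^n$,
\begin{equation}\label{gen}
(\P^{(n)}_tu(x)-u(x))/t\to(L+N)u(x).
\end{equation}
Start $X$ at $x$, and choose a leader in each cluster of $x$. Let
$\bar X_t$ be obtained by moving each particle to the position of its
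leader at time $t$. Apply lemma \ref{indep} to the leaders, both for
the given family and for the coalescing one. This gives
$$\E[u(\bar X_t)]=\Q_tu(x)+o(t)=u(x)+tLu(x)+o(t).$$

Passing from $X_t$ to $\bar X_t$ one cluster at a time, we write
$u(X_t)-u(\bar X_t)$ as a sum, over the clusters $C$ of $x$, of terms
$u(\xi)-u(\xi^C)$. Fix $C$ with $|C|\geq2$. Write $X_t=x+z+z'$, where
$z$ vanishes outside $C$ and $z'$ vanishes on $C$. Then $z$ has law
$t\mu^{|C|}_t$, the point $\xi$ agrees with $x+z$ on $C$, and
$|\xi-(x+z)|\leq|z'|$. With $\Phi$ as in (\ref{Phi}), we claim that
\begin{equation}\label{claim}
\E|\Phi(\xi)-\Phi(x+z)|=o(t).
\end{equation}

Given $\eps>0$, choose $\eta$ such that $|\Phi|\leq\eps H_C$ within
distance $\eta$ of $x$. By (\ref{tight}), the event
$\{|X_t-x|<\eta\}$ contributes at most $c\eps t$. Its complement has
probability at most $c_\eta t$. Now let $\delta>0$. If $|z'|<\delta$
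or $|z|<\delta$, the difference in (\ref{claim}) is bounded by a number
$\omega(\delta)$ tending to $0$ with $\delta$. In the first case this
follows from the uniform continuity of $\Phi$, and in the second from
$|\Phi|\leq cH_C$. The event $\{|z|\geq\delta,\ |z'|\geq\delta\}$ has
probability $o(t)$, by (\ref{exit}) and lemma \ref{indep} applied to
pairs of particles from different clusters. So the left side of
(\ref{claim}) is at most $(c\eps+c_\eta\omega(\delta))t+o(t)$. Letting
$\delta\to0$ and then $\eps\to0$ proves the claim.

By proposition \ref{taylor} (a), (\ref{conv}) applies to
$z\mapsto\Phi(x+z)$. With (\ref{claim}) and (\ref{theta}), this shows
that $t^{-1}\E[u(\xi)-u(\xi^C)]$ converges to
$$\int\Phi(x+z)\,J_{|C|}(dz)
+\sum_A\big(\theta(|A|,|A'|)+J_{|C|}(w_{A,A'})\big)\partial_Au(x).$$
This is the term of (\ref{N}) indexed by $C$, and (\ref{gen}) follows.

\medskip
{\em Step 4: the resolvent.} Set $f=(L+N)u$ and, for $\alpha>0$,
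$v=u-\alpha R_\alpha u$. The generator of $\P^{(n)}_t$ maps
$\alpha R_\alpha u$ to $-\alpha v$. By (\ref{gen}),
$(\P^{(n)}_tv-v)/t\to f+\alpha v$ pointwise. Evaluating this at a
maximum and at a minimum of the continuous function $v$ gives
$\alpha\|v\|\leq\|f\|$. Hence
$\|(\P^{(n)}_t-I)\alpha R_\alpha u\|\leq t\|f\|$. Letting
$\alpha\to\infty$, we get $\|\P^{(n)}_tu-u\|\leq t\|f\|$. So the
convergence in (\ref{gen}) is bounded, and
$$R_\beta f=\lim\,(\P^{(n)}_t-I)R_\beta u/t=\beta R_\beta u-u.$$
This is (\ref{res}). \qed

By theorem 2.1 of \cite{ljr}, each compatible family of Feller
semigroups is of the form $\P^{(n)}_t=\E[K_{0,t}^{\otimes n}]$ for a
stochastic flow of kernels $(K_{s,t})$, unique in law. The independent
family gives the deterministic flow $K_{s,t}=\P_{t-s}$. We call the
flow attached to $(\nu,J)$ the {\em sticky flow of exponent $\psi$ and
rule $(\nu,J)$}. The coalescing flow has $\nu=0$ and $J$ diagonal.

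\begin{remark}
For Brownian motion, $J=0$ and $h(r)\sim|r|/\sigma^2$, so the
$\partial_A$ are multiples of ordinary one-sided derivatives. Up to a
constant factor and a drift term, (\ref{N}) is then the formula that
defines the operator of Howitt and Warren \cite{hw}, and the theorem
shows that no further parameter can occur on the circle. For stable
processes of index $\alpha\in(1,2)$, with any skewness and drift, $h(r)$
is of order $|r|^{\alpha-1}$ and every symmetric $\nu$ is allowed.
\end{remark}

\section{Sticky flows and Dirichlet processes.}
Assume (\ref{H}) and fix $a>0$. Let $\mu$ be the Dirichlet process on
$M$ of parameter $a\lambda$. Its moment measures are given by the Ewens
formula
$$m_n=\E[\mu^{\otimes n}]=\sum_\varpi p_\varpi\lambda_\varpi,\qquad
p_\varpi=\frac{a^{|\varpi|}\prod_{C\in\varpi}(|C|-1)!}
{a(a+1)\cdots(a+n-1)}.$$
The sum is over the partitions $\varpi$ of $[n]$, and $\lambda_\varpi$
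is the uniform probability measure on the stratum with clusters
$\varpi$. These are the measures of \cite{sticky}, with
$a=(1-\tau)/\tau$. Related invariance results are known for uniform
sticky Brownian motions on the line \cite{bw} and, without
reversibility, for products of Dirichlet matrices on a finite set
\cite{ll}.

\begin{proposition}\label{dir}
Let $K$ be the sticky flow of exponent $\psi$ and rule $(\nu,J)$,
independent of $\mu$. Then $\mu K_{0,t}$ has the law of $\mu$ for all
$t$ if and only if $J$ is diagonal and $\nu(dq)=\frac a{2\pi}dq$.
\end{proposition}

The proof rests on a Green formula. For $i<j$, let $\lambda_{ij}$ be
the uniform probability measure on $\{x\in M^n,\ x_i=x_j\}$.

\begin{lemma}\label{green}
For $u\in\cD_n$,
$$\int Lu\,d\lambda^{\otimes n}=-\frac1{2\pi}\sum_{i<j}
\int\big(D^+_{\{j\}}u+D^-_{\{j\}}u\big)\,d\lambda_{ij}.$$
\end{lemma}
\prf Start the independent processes $Z$ with law
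$\lambda^{\otimes n}$, and build the coalescing motion $X$ from $Z$.
Write $\ee=\ee_\beta$. Since $Z$ is stationary,
$$\beta\,\E[u(X_\ee)-u(Z_\ee)]=\int\beta G_\beta Lu\,d\lambda^{\otimes n}
\to\int Lu\,d\lambda^{\otimes n}\qquad(\beta\to\infty).$$

Let $T_{ij}$ be the meeting time of $Z^i$ and $Z^j$, and
$r_{ij}=Z^j_\ee-Z^i_\ee$. By lemma \ref{hit},
$\P[T_{ij}\leq\ee]=1/(\beta U_\beta(0))$. Given this event, $r_{ij}$
has density $\beta U_\beta$, and $(Z^k_\ee)_{k\neq j}$ is uniform and
independent of $r_{ij}$. Consider the even measure
$$\kappa_\beta(dr)=\frac{\beta h(r)U_\beta(r)}{U_\beta(0)}\lambda(dr).$$
By (\ref{exit}), $\kappa_\beta(|r|\geq\delta)\leq c_\delta\gamma_\beta\to0$.
By Parseval's formula,
$$\pi\kappa_\beta(M)=1-\frac1{U_\beta(0)}
\sum_k\frac1{(1+\Psi(k))(\beta+\Psi(k))}=1-O(\gamma_\beta).$$
Set $I_{ij}=(u(Z_\ee-r_{ij}1_{\{j\}})-u(Z_\ee))1_{T_{ij}\leq\ee}$. Lemma
\ref{pair} and dominated convergence give
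\begin{align*}
\beta\,\E[I_{ij}]
&=-\iint\frac{u(y+r1_{\{j\}})-u(y)}{h(r)}\,
\kappa_\beta(dr)\,\lambda_{ij}(dy)\\
&\to-\frac1{2\pi}\int\big(D^+_{\{j\}}u+D^-_{\{j\}}u\big)\,d\lambda_{ij}.
\end{align*}

It remains to bound $u(X_\ee)-u(Z_\ee)-\sum_{i<j}I_{ij}$. Join $i$ and
$j$ by an edge when $T_{ij}\leq\ee$. The difference vanishes if this
graph has at most one edge. In general, each $X^i_\ee$ equals
$Z^j_\ee$ for some $j$ connected to $i$. Applying (\ref{mod}) along the
edges, we bound the difference by
$$c\sum_{\{i,j\}\neq\{k,l\}}h(r_{ij})1_{T_{ij}\leq\ee}1_{T_{kl}\leq\ee}.$$
In such a term we may suppose $k\notin\{i,j\}$. Then $Z^k_0-Z^l_0$ is
uniform and independent of $(Z^i,Z^j,\ee)$. If $T_{kl}\leq\ee$, either
$|Z^k_0-Z^l_0|\leq2\eta$, or $Z$ moves by at least $\eta$ before $\ee$.
The second event has probability at most $c_\eta/\beta$. So $\beta$
times the expectation of the term is at most
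$$c\eta+c_\eta\sup_{|r|<\delta}h(r)+\kappa_\beta(|r|\geq\delta).$$
Let $\beta\to\infty$, then $\delta\to0$, then $\eta\to0$. \qed

\noindent{\bf Proof of proposition \ref{dir}.} The law of a random
probability measure on $M$ is determined by its moment measures. So
the law of $\mu$ is stationary if and only if every $m_n$ is invariant.
By (\ref{res}), this means that $\int(L+N)u\,dm_n=0$ for all $n$ and
all $u\in\cD_n$.

Let $N_0$ be the operator of the rule in the statement, and $\theta_0$
its coefficients. If $\varpi'$ is obtained from $\varpi$ by splitting
a block into $A$ and $A'$, then
$$p_{\varpi'}=a\frac{(|A|-1)!\,(|A'|-1)!}{(|A|+|A'|-1)!}\,p_\varpi
=2\pi\theta_0(|A|,|A'|)\,p_\varpi.$$
By (\ref{p}), lemma \ref{green} applies on the closure of each stratum
and gives
$$\int Lu\,d\lambda_{\varpi'}=-\frac1{2\pi}\sum_{\{A,A'\}\subset\varpi'}
\int(\partial_Au+\partial_{A'}u)\,d\lambda_\varpi,$$
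where $\varpi$ results from merging the two blocks $A$ and $A'$.
Multiplying by $p_{\varpi'}$ and summing over $\varpi'$, we obtain
$\int(L+N_0)u\,dm_n=0$. This proves that the condition is sufficient.

Conversely, suppose that every $m_n$ is invariant. Then
$\int(N-N_0)u\,dm_n=0$ for all $u\in\cD_n$. Take $n=2$ and
$u(x)=\p(x_1-x_2)$, with $\p\geq0$ smooth and vanishing near $0$. We
get $J_2(u)=0$. So $J_2$ is carried by the diagonal, and $J$ is
diagonal by consistency. Suppose next that $\theta=\theta_0$ for
clusters of size less than $n$, which is trivially true for $n=2$. Then
$(N-N_0)u$ vanishes outside $\{x_1=\dots=x_n\}$, a set of positive
$m_n$-measure. For $u=w_{A,A'}$ with $A\cup A'=[n]$, it is equal on
this set to $(\theta-\theta_0)(|A|,|A'|)$, by (\ref{Nw}). This number
is therefore zero, and $\theta=\theta_0$ by induction. \qed

\begin{remark}
Let $\psi$ be real and $0<\tau<1$. The semigroups constructed in
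\cite{sticky} form a sticky family for which the measures $m_n$ are
invariant. It is not the independent family, since $m_2$ charges the
diagonal. By theorem \ref{main} and proposition \ref{dir}, the flow of
parameter $\tau$ of \cite{sticky} is therefore the flow with $J$
diagonal and $\nu(dq)=\frac{1-\tau}{2\pi\tau}dq$.
\end{remark}

\end{document}
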